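# A short greedy proof of the biased discrepancy game criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mao, Wei and Yang recently extended the Alon–Krivelevich–Spencer–Szabó criterion for the discrepancy game to every bias $(p:q)$. Their strategy optimizes over all $p$-sets of free vertices and is analysed by an exchange argument. We give a shorter proof of the full theorem, in which Balancer claims one vertex at a time, greedily. The analysis uses the nonnegativity of a square and one application of the AM–GM inequality, and has no case distinctions.

## 1. The theorem and its background

Let $H=(V,\mathcal E)$ be a finite hypergraph and let $p,q$ be positive integers. In each round of the $(p:q)$ *discrepancy game*, Balancer claims $p$ free (previously unclaimed) vertices, and then Unbalancer claims $q$ free vertices. The game ends when no vertex is free. In any position, let $B$ and $U$ be the sets claimed so far by Balancer and Unbalancer, and put
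$$D_e=q|B\cap e|-p|U\cap e|\qquad(e\in\mathcal E).$$
At the end of the game $D_e=(p+q)|B\cap e|-p|e|$, so $D_e$ measures how far Balancer's share of $e$ is from $p/(p+q)$.

For real $\lambda$, let $R(\lambda)$ be the positive solution $R$ of
$$p\,\frac{\exp(q\lambda)}{R}+\left(\frac{\exp(-p\lambda)}{R}\right)^{q}=p+1. \tag{1}$$
It exists and is unique, because the left side decreases continuously and strictly from $\infty$ to $0$ as $R$ runs through $(0,\infty)$.

**Theorem 1** (Mao, Wei and Yang [7, Theorem 1.4]). *Suppose that $p+q$ divides $|V|$. For each $e\in\mathcal E$, let $L_e^+,L_e^-\ge0$ and $t_e,s_e>0$. If*
$$\sum_{e\in\mathcal E}\Big(\exp(-t_eL_e^+)\,R(t_e)^{|e|}+\exp(-s_eL_e^-)\,R(-s_e)^{|e|}\Big)\le1, \tag{2}$$
*then Balancer has a strategy guaranteeing that, at the end of the game,*
$$-L_e^-\le D_e\le L_e^+\qquad\text{for all }e\in\mathcal E.$$

In [7], $R(t)$ and $R(-s)$ are written $R^+_{p,q}(t)$ and $R^-_{p,q}(s)$.

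**Previous results.** Alon, Krivelevich, Spencer and Szabó [1] treated the case $p=q=1$ with $|V|$ even. They showed that Balancer can force $|D_e|\le L_e$ for all $e$ whenever $\sum_e\exp(-L_e^2/(2|e|))\le1/2$, and they asked for a biased version. Hefetz, Krivelevich and Szabó [6] treated the bias $(p:1)$. Beck [3, Theorem 17.5] treated all biases for uniform hypergraphs, with one common error bound; see also [7, Theorem 1.2]. Theorem 1 allows any bias, any hypergraph and edge-dependent bounds. The proof in [7] is the only earlier proof of it that we know.

**What is new.** We prove Theorem 1, with the same hypothesis and conclusion, by showing that the plain greedy strategy already wins. Section 2 is the entire proof, and it uses no outside result other than AM–GM. Section 3 compares it with the proof in [7]. As a by-product, Section 4 removes the divisibility assumption at the cost of a constant factor in (2), and shows that this factor is best possible.

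**Credit for the ingredients.** The potential is that of [7], which extends the one in [1]. Playing greedily, and comparing both players' moves with the best vertex left to the opponent, is the method of Erdős and Selfridge [4] and of Beck's biased version of their theorem [2]. Potentials that control a player's share from both sides appear, for $q=1$, in [1, 6]. Inequality (4) below is an instance of the diminishing-returns property familiar from greedy submodular maximization [8]. Our contribution is the observation that this classical scheme yields exactly the condition (2), for all $p$ and $q$.

## 2. Proof of Theorem 1

**The potential.** In any position, let $f_e$ be the number of free vertices of $e$. Take two copies $e^+,e^-$ of each edge $e$ and give them the positive weights
$$w_{e^+}=\exp\big(t_e(D_e-L_e^+)\big)\,R(t_e)^{f_e},\qquad w_{e^-}=\exp\big(-s_e(D_e+L_e^-)\big)\,R(-s_e)^{f_e}.$$
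Let $\Phi=\sum_A w_A$, where $A$ ranges over all the copies. Initially $\Phi\le1$, by (2). If $\Phi\le1$ at the end, when every $f_e$ is $0$, then each weight is at most $1$, which says that $-L_e^-\le D_e\le L_e^+$ for all $e$. So it suffices to show that Balancer can keep $\Phi$ from increasing over each round.

**The strategy.** Put $\lambda=t_e$ if $A=e^+$, and $\lambda=-s_e$ if $A=e^-$. Claiming a vertex of $A$ multiplies $w_A$ by $b_A=\exp(q\lambda)/R(\lambda)$ if Balancer claims it, and by $u_A=\exp(-p\lambda)/R(\lambda)$ if Unbalancer does. Equation (1) says that
$$u_A^{\,q}-1=p(1-b_A). \tag{3}$$
Define the *gain* of a free vertex $v$ in the current position by
$$g(v)=\sum_{A\ni v}(1-b_A)\,w_A .$$
Gains may have either sign. If Balancer claims $v$, then $\Phi$ becomes $\Phi-g(v)$. His strategy is to *claim his vertices one at a time, always taking a free vertex of largest current gain.*

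Fix a round. Let $\Phi_0,\Phi_1,\Phi_2$ be the values of $\Phi$ at its start, after Balancer's turn, and at its end. Let $y$ be a free vertex of largest gain just after Balancer's turn, and let $\gamma$ be that gain. Such a vertex exists, since at least $q$ vertices are still free.

**Balancer's turn.** When Balancer claims a vertex $x$, the gain of any other free vertex $v$ changes by
$$-\sum_{A\ni x,v}(1-b_A)^2\,w_A\le0, \tag{4}$$
where the weights are those just before the claim. Hence $y$ was free, with gain at least $\gamma$, throughout his turn. Each of his $p$ vertices therefore had gain at least $\gamma$ when he claimed it, and so
$$\Phi_1-\Phi_0\le-p\gamma. \tag{5}$$

**Unbalancer's turn.** For $u\ge0$ and an integer $0\le j\le q$, AM–GM applied to $j$ copies of $u^q$ and $q-j$ copies of $1$ gives $u^j-1\le\frac jq(u^q-1)$. Let $T$ be the set of $q$ vertices that Unbalancer claims. Evaluating all weights and gains just after Balancer's turn and using (3), we get
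$$\Phi_2-\Phi_1=\sum_A\big(u_A^{|A\cap T|}-1\big)w_A\le\frac pq\sum_A|A\cap T|\,(1-b_A)\,w_A=\frac pq\sum_{v\in T}g(v)\le p\gamma. \tag{6}$$

Adding (5) and (6) gives $\Phi_2\le\Phi_0$. ∎

## 3. Comparison with the original proof

In [7], Balancer chooses his whole move at once, as a $p$-set $S$ of free vertices minimizing $\sum_A w_Ab_A^{|A\cap S|}$. Given Unbalancer's reply $T$, the proof sums the $pq$ inequalities obtained by exchanging a vertex of $S$ with a vertex of $T$. Sorting the exchanges by type [7, Lemma 2.2] produces the auxiliary function
$$H_b(i,j)=(b-1)\big((p-i)j\,b^i-i(q-j)\,b^{i-1}\big).$$
One must then prove that $b^iu^j-1+H_b(i,j)/q\le0$ for all $0\le i\le p$ and $0\le j\le q$ [7, Lemma 2.1]. That proof begins with a concavity estimate equivalent to our use of AM–GM. It continues with an algebraic reduction and separate geometric-sum estimates for $b\ge1$ and $b\le1$.

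Our proof keeps the potential and that first estimate. The optimization over $p$-sets, the exchange count, the function $H_b$, the two-parameter inequality and its two cases are all replaced by (4) and the two sentences after it. The two turns are estimated separately and are linked only by the number $\gamma$. Since $1-b_A$ is squared in (4), we never need to know its sign, so upper and lower deviations are handled together.

The strategy is also simpler to carry out. Given the initial weights and the multipliers, each of Balancer's claims takes $O\big(|V|+\sum_e|e|\big)$ arithmetic operations and comparisons of real numbers, with an implied constant independent of $p$ and $q$. The strategy stated in [7] takes a minimum over as many as $\binom{|V|}{p}$ sets in a round.

## 4. A by-product: boards of any size

This section is not needed for Theorem 1. We now allow any $|V|$, with the usual rule that a player who cannot complete his turn claims all remaining vertices.

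**Proposition 2.** *Theorem 1 holds without the divisibility assumption, and with the same greedy strategy, if the right side of (2) is replaced by $(1+1/p)^{-p}$. For every $p$ and $q$, this constant cannot be replaced by a larger one.*

In particular, the constant $\exp(-1)$ works for all biases and all boards.

*Proof.* Put $K=(1+1/p)^p$. Complete rounds do not increase $\Phi$, so it suffices to show that an incomplete last round multiplies $\Phi$ by at most $K$.

By (3), $b_A\le1+1/p$ for every $A$. Hence $\Phi_1\le K\Phi_0$, and we are done if no vertex is left for Unbalancer. Otherwise Balancer has made $p$ claims, (5) holds, and Unbalancer claims a set $T$ of $k$ vertices with $1\le k<q$. The computation in (6), followed by (5), gives
$$\Phi_2\le\Phi_1+\frac kq\,p\gamma\le\Big(1-\frac kq\Big)\Phi_1+\frac kq\,\Phi_0\le K\Phi_0 .$$

For sharpness, let $|V|=p$ and let $e=V$ be the only edge. Balancer must claim all of $V$, so $D_e=pq$ at the end. For $t\ge1$, take $t_e=t$ and $L_e^+=pq-t^{-2}$, so that Balancer loses. Write $b=b_{e^+}$ and $u=u_{e^+}$. Since $b\le1+1/p$, we have $u=b\exp(-(p+q)t)\to0$ as $t\to\infty$, and then $b\to1+1/p$ by (3). The first term in (2) equals $\exp(1/t)\,b^{-p}$, which tends to $1/K$. With $s_e=1$ and $L_e^-=t$, the second term tends to $0$. So the left side of (2) eventually falls below any constant larger than $1/K$. ∎

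**Remark.** The analysis of a round uses only that the weights and multipliers are nonnegative and that $pb_A+u_A^q\le p+1$, with the convention $0^0=1$. The two endpoints of the curve $pb+u^q=p+1$ are classical. The point $(b,u)=(0,(p+1)^{1/q})$ gives the potential in Beck's criterion for Breaker [2]. The point $(b,u)=(1+1/p,\,0)$ gives the potential in the criterion of Hefetz, Krivelevich and Szabó for Avoider [5]. Theorem 1 uses points between them, and the same greedy argument covers the whole curve.
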